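\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Vir}{\operatorname{Vir}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title[Weight modules over higher rank Virasoro algebras]
{A short proof of the classification of irreducible weight modules
over higher rank Virasoro algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G\simeq\Z^n$, $n\ge2$, be a subgroup of $\C$. Lu and Zhao proved
that a nontrivial irreducible $\Vir[G]$-module with finite dimensional
weight spaces either belongs to the intermediate series or is the
irreducible quotient of a module induced from the intermediate series
in rank $n-1$. We give a short proof that treats all ranks at once.
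For a module with unbounded multiplicities, we show that the root
vectors in an open half-space act injectively. Duality then bounds the
weights on one side, and a $2\times2$ determinant shows that the
half-space is rational. The only theorem quoted from representation
theory is the earlier classification of uniformly bounded modules,
which the original proof also quotes.
\end{abstract}

\maketitle

\section{Introduction}

The {\bf Virasoro algebra} has a basis over $\C$ formed by a central
element $c$ and elements $d_i$, $i\in\Z$, which satisfy
\[
[d_i,d_j]=(j-i)d_{i+j}+\delta_{i,-j}\frac{i^3-i}{12}\,c .
\]
Mathieu \cite{M} showed that its irreducible weight modules with finite
dimensional weight spaces are highest weight modules, lowest weight
modules, or modules of the intermediate series. For modules with
uniformly bounded multiplicities, see also Martin and Piard \cite{MP}.

If the indices run over a subgroup $G$ of $\C$, one obtains the
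{\bf generalized Virasoro algebra} $\Vir[G]$ of Patera and Zassenhaus
\cite{PZ}. It is said to be of {\bf higher rank} when $G\simeq\Z^n$
with $n\ge2$. In that case Su \cite{S1} classified the uniformly
bounded irreducible modules, and Billig and Futorny \cite{BF} later
gave another proof of his result. Su \cite{S1,S2} also began the study
of the unbounded modules, and Billig and Zhao \cite{BZ} constructed
examples by induction from rank $n-1$. Lu and Zhao
\cite[Theorem 3.9]{LZ} completed the classification by proving that
there are no other examples. Their theorem is an input to later work on
arbitrary index groups \cite{GLZ} and on Witt algebras \cite{MZ}.

The proof in \cite{LZ} examines the possible shapes of the set of
weights. It settles rank two through a series of cases, using Virasoro
representation theory and the irreducibility criterion for Verma
modules from \cite{HWZ}. A long induction on the rank follows. The same
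scheme of rank two followed by induction is still used for related
algebras, for example in \cite{Mu}.

Our purpose is to give a simpler proof of the theorem of Lu and Zhao.
We study the set of indices $x$ for which $d_x$ kills one suitably
chosen vector. This set lies in a half-space $\varphi\ge0$, and every
$d_x$ with $\varphi(x)<0$ turns out to be injective on the whole
module. Thus \emph{the weight multiplicities are monotone in
$\varphi$}, and we know this before knowing anything about the set of
weights. The remaining steps follow quickly from monotonicity. There is
no separate treatment of rank two, no induction on the rank, and no use
of the structure of Verma modules.

Several ingredients have earlier sources. The dimension count
\eqref{count} and the commutation argument in Lemma \ref{ann}\,b) come
from the theory of generalized highest weight vectors; see
\cite{S1,S2}, \cite[Lemma 3.1]{LZ} and \cite[Lemmas 2 and 3]{MZ}.
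Injectivity is proved in \cite{LZ} for a negative orthant and, late in
the rank two argument, for an irrational half-plane. Sorting roots by
injectivity is familiar from Fernando's work \cite{F} on finite
dimensional Lie algebras. The closest predecessor of Lemma \ref{half}
is the proof of Theorem 8 of Mazorchuk and Zhao \cite{MZ}. They assume
that some weight is missing, separate the missing weights from a given
weight by a hyperplane, and enlarge a set of annihilating roots by
multiples of a non-injective root. We apply separation to the
annihilating roots themselves, and so need no missing weight. Finally,
Lemma \ref{cyclic} uses the case $k=2$ of the linear independence in
Claim 4 of the proof of \cite[Theorem 3.7]{LZ}, which amounts to the
Kac determinant at level two (see \cite{KR}). Monotonicity makes the
higher levels unnecessary.

In Section 2 we describe the modules that occur and state the known
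classification of uniformly bounded modules (Theorem \ref{bounded}).

In Section 3 we prove four lemmas on unbounded modules directly from
the definitions, and deduce the classification (Theorem \ref{main}).
Theorem \ref{bounded} enters only in that last deduction, where it
identifies modules already known to be uniformly bounded.

\section{Weight modules over higher rank Virasoro algebras}

This section fixes notation, most of which agrees with \cite{LZ}.

\begin{definition}
For a subgroup $G\ne0$ of $\C$, the Lie algebra $\Vir[G]$ has a basis
consisting of a central element $c$ and elements $d_x$, $x\in G$, with
\[
[d_x,d_y]=(y-x)d_{x+y}+\delta_{x,-y}\frac{x^3-x}{12}\,c .
\]
\end{definition}

Write $L=\Vir[G]$, and let $U(L)$ be its enveloping algebra. An
$L$-module $V$ is {\bf trivial} if $LV=0$. It is a {\bf weight module}
if $d_0$ and $c$ act diagonalizably. In all modules below $c$ acts by a
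scalar $\dot c$, so the {\bf weight spaces} are
$V_\lambda=\{v\in V\mid d_0v=\lambda v\}$. We call $V$ {\bf uniformly
bounded} if $\sup_\lambda\dim V_\lambda<\infty$. Since
$d_xV_\lambda\subset V_{\lambda+x}$, the weights of an irreducible
weight module lie in a single coset of $G$.

Suppose that $V$ is a weight module with finite dimensional weight
spaces. The map $d_x\mapsto d_{-x}$, $c\mapsto c$ is an
anti-automorphism of $L$. Hence the {\bf restricted dual}
$V^\vee=\bigoplus_\lambda V_\lambda^*$ is an $L$-module under
\begin{equation}\label{dual}
(d_x\xi)(v)=\xi(d_{-x}v),\qquad (c\xi)(v)=\xi(cv).
\end{equation}
Its weight space of weight $\lambda$ is $V_\lambda^*$, so $V^\vee$ and
$V$ have the same multiplicities. If $V$ is irreducible, then so is
$V^\vee$, because the annihilator of a nonzero proper submodule of
$V^\vee$ would be a nonzero proper submodule of $V$.

For $\alpha,\beta\in\C$, let $V(\alpha,\beta,G)$ be the module with
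basis $v_y$, $y\in G$, and action
\[
d_xv_y=(\alpha+y+\beta x)v_{x+y},\qquad cv_y=0 .
\]
Its unique nontrivial irreducible subquotient $V'(\alpha,\beta,G)$ is
called a module of the {\bf intermediate series} (see \cite{SZ}).

Next let $G=\Z b\oplus G_0$ with $b\ne0$ and $G_0\ne0$. Then
$L=L_-\oplus L_0\oplus L_+$, where $L_0=\Vir[G_0]$ and $L_\pm$ is
spanned by the $d_{x\pm kb}$ with $x\in G_0$ and $k\ge1$. Given an
irreducible weight $L_0$-module $W$, let $L_+$ act on it by zero and
form
\[
\bar M(b,G_0,W)=U(L)\otimes_{U(L_0+L_+)}W=W\oplus L_-U(L_-)W .
\]
The two summands have no weight in common. A proper submodule meets $W$
in zero, and therefore lies in the second summand. It follows that
$\bar M(b,G_0,W)$ has a unique irreducible quotient, which we denote by
$M(b,G_0,W)$. If $W$ is trivial, this quotient is the trivial module.
If $W=V'(\alpha,\beta,G_0)$, it has finite dimensional weight spaces by
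\cite[Theorem 3.1]{BZ}, although we shall not need this.

We shall use the following result, which predates \cite{LZ}.

\begin{theorem}[{\cite{M,MP} for $r=1$; \cite[Theorem 1.2]{S1} for
$r\ge2$}]\label{bounded}
Let $H\simeq\Z^r$, $r\ge1$, be a subgroup of $\C$. Every nontrivial
irreducible uniformly bounded weight module over $\Vir[H]$ is
isomorphic to $V'(\alpha,\beta,H)$ for some $\alpha,\beta\in\C$.
\end{theorem}

\section{Classification of irreducible weight modules}

Let $G\simeq\Z^n$ with $n\ge2$. In Lemmas \ref{ann}--\ref{cyclic},
$V=\bigoplus_{x\in G}V_{a+x}$ is an irreducible weight $L$-module with
finite dimensional weight spaces which is {\bf not uniformly bounded}.
For $x\in G$ and $v\in V$ we put
\[
m(x)=\dim V_{a+x},\qquad A(v)=\{x\in G\setminus\{0\}\mid d_xv=0\}.
\]
Elements of $G$ are called {\bf independent} if they are linearly
independent over $\Z$. Convexity refers to the space
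$G\otimes_\Z\R\simeq\R^n$, in which $G$ is a lattice.

\begin{lemma}\label{ann}
Let $v,w\in V$ with $v\ne0$.

{\rm a)} If $y_1,\dots,y_k\in A(v)$, with repetitions allowed, and two
of these elements are independent, then
$y_1+\dots+y_k\in A(v)\cup\{0\}$.

{\rm b)} There is a finite set $F\subset G$ such that, for $y\in G$,
the inclusion $y+F\subset A(v)$ implies $y\in A(w)$.
\end{lemma}

\begin{proof}
a) By the bracket formula, the sum of two distinct elements of
$A'=A(v)\cup\{0\}$ lies in $A'$. Let $y_1,y_2$ be independent and put
$s=y_1+\dots+y_k$. We use induction on $k$, the case $k=2$ being clear.
For $k\ge3$ it suffices to find $i$ such that $s\ne2y_i$ and two of the
remaining terms are independent, since $s-y_i$ and $y_i$ are then
distinct elements of $A'$. Some $i\ge3$ will do unless
$y_3=\dots=y_k=s/2$. In that case $y_1+y_2=(4-k)y_3$. Hence $y_2,y_3$
are independent and $y_1\ne y_3=s/2$, so $i=1$ will do.

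b) Since $V$ is irreducible, $w$ is a linear combination of vectors
$d_{y_1}\cdots d_{y_k}v$. Taking unions of finite sets, we need only
treat one such vector. The set $\{0\}$ works for $v$. If $F$ works for
a vector $u$, then $F\cup(x+F)$ works for $d_xu$. Indeed, if $y$ and
$x+y$ lie in $A(u)$, then $x+y\ne0$ and
\[
d_yd_xu=d_xd_yu+(x-y)d_{x+y}u=0 . \qedhere
\]
\end{proof}

Fix a $\Z$-basis $b_1,\dots,b_n$ of $G$ and put $b_0=0$. As $m$ is
unbounded, we can fix $e\in G$ with
\begin{equation}\label{count}
m(e)>m(b_0)+m(b_1)+\dots+m(b_n).
\end{equation}
Set
\[
x_i=b_i-e\quad(0\le i\le n),\qquad z=x_0+x_1+\dots+x_n .
\]
The $x_i$ are nonzero by \eqref{count}. They generate the group $G$
because $x_i-x_0=b_i$, and so two of them are independent. Note that
these choices involve only the function $m$.

\begin{lemma}\label{half}
There is a homomorphism $\varphi:G\to\R$ with $\varphi(z)>0$, and the
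following statements hold.

{\rm a)} For any $w\in V$ and $y\in G$, we have $y+kz\in A(w)$ for all
sufficiently large integers $k$.

{\rm b)} If $\varphi(x)<0$, then $d_x$ is injective on $V$.
\end{lemma}

\begin{proof}
By \eqref{count}, the map
$(d_{x_0},\dots,d_{x_n}):V_{a+e}\to\bigoplus_{i=0}^nV_{a+b_i}$ kills
some $v\ne0$. Thus $x_0,\dots,x_n\in A(v)$. Each $y\in G$ is an integer
combination of the $x_i$, so
\begin{equation}\label{positive}
y+kz\in\Z_{>0}\,x_0+\dots+\Z_{>0}\,x_n\qquad\text{for all large }k.
\end{equation}

\smallskip
{\bf Claim.} {\it The convex cone spanned by $A(v)$ is not all of
$G\otimes_\Z\R$.}
\smallskip

{\it Proof of Claim.} Otherwise, by Carath\'eodory's theorem, $-z$ is a
nonnegative combination of linearly independent elements of $A(v)$. The
coefficients are rational, since all these vectors lie in the lattice
$G$. Hence $-rz$ is a sum (possibly empty) of elements of $A(v)$ for
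some integer $r\ge1$. Let $y\in G$ and take $k$ large. By
\eqref{positive},
\[
y=(y+krz)+k(-rz)
\]
is a sum of elements of $A(v)$ in which every $x_i$ occurs. Lemma
\ref{ann}\,a) now gives $A(v)=G\setminus\{0\}$. As $v$ is a weight
vector, $\C v$ is a submodule. So $V=\C v$, although $V$ is not
uniformly bounded. This proves the Claim.

\smallskip
A proper convex cone in $\R^n$ lies in a closed half-space. Thus there
is a nonzero linear form $\varphi$ on $G\otimes_\Z\R$ with
\begin{equation}\label{sep}
\varphi(y)\ge0\qquad\text{for all }y\in A(v).
\end{equation}
The $x_i$ span this space, so $\varphi(z)>0$. In particular $z\ne0$.

a) For $w=v$ this follows from \eqref{positive} and Lemma
\ref{ann}\,a), since $y+kz\ne0$ for large $k$. Lemma \ref{ann}\,b)
extends it to every $w$.

b) Let $w\ne0$ and $x\in A(w)$. We must show that $\varphi(x)\ge0$. By
Lemma \ref{ann}\,b), with the roles of $v$ and $w$ exchanged, there is
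a finite set $F$ such that $y+F\subset A(w)$ implies $y\in A(v)$. By
a), we can fix $k$ so that $A(w)$ contains $kz+F$ as well as
$kz+b_0,\dots,kz+b_n$. The latter elements generate $G$, so two of
them, say $p$ and $q$, are independent. Put
\[
y_l=p+q+kz+lx\qquad(l=0,1,2,\dots).
\]
Lemma \ref{ann}\,a) gives $y_l+F\subset A(w)\cup\{0\}$. Since $x\ne0$,
we have $0\notin y_l+F$ for large $l$. For such $l$ we obtain
$y_l\in A(v)$, and so $\varphi(y_l)\ge0$ by \eqref{sep}. Letting
$l\to\infty$ gives $\varphi(x)\ge0$.
\end{proof}

Fix $\varphi$ as in Lemma \ref{half}. Applying part b) to
$d_{x-y}:V_{a+y}\to V_{a+x}$, we get
\begin{equation}\label{mono}
m(x)\ge m(y)\qquad\text{whenever }\varphi(x)<\varphi(y).
\end{equation}

\begin{lemma}\label{top}
The number $t=\sup\{\varphi(x)\mid m(x)>0\}$ is finite, and $m(x)>0$
whenever $\varphi(x)<t$.
\end{lemma}

\begin{proof}
The module $V^\vee$ is irreducible and has the same function $m$ as
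$V$. So Lemma \ref{half} applies to it with the same element $z$, and
yields a homomorphism $\varphi'$ with $\varphi'(z)>0$. In particular
$d_{-kz}$ is injective on $V^\vee$ for all $k\ge1$. By \eqref{dual},
the map
\[
d_{kz}:V_a\longrightarrow V_{a+kz}
\]
is therefore surjective. For large $k$ it is also zero, by Lemma
\ref{half}\,a) applied to a basis of $V_a$. Hence $m(kz)=0$ for some
$k$, and \eqref{mono} gives $t\le\varphi(kz)$. The second assertion
follows from \eqref{mono} and the definition of $t$.
\end{proof}

\begin{lemma}\label{cyclic}
The group $\varphi(G)$ is cyclic.
\end{lemma}

\begin{proof}
Suppose not. Then $\varphi(G)$ is dense in $\R$. Among the elements
$y\in G$ with $\varphi(y)<t$, fix one for which $m(y)$ is least. By
Lemma \ref{top}, $m(y)>0$. Choose $g\in G$ with
$0<3\varphi(g)<t-\varphi(y)$. By density, infinitely many $x\in G$
satisfy
\begin{equation}\label{strip}
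t-\varphi(g)<\varphi(x)<t .
\end{equation}
For such an $x$ put $\lambda=a+x$. Then
$d_gV_\lambda=d_{2g}V_\lambda=0$ by the definition of $t$. The elements
$[d_g,d_{-g}]$ and $[d_{2g},d_{-2g}]$ act on $V_\lambda$ by the
respective scalars
\[
P=-2g\lambda+\frac{g^3-g}{12}\,\dot c,\qquad
Q=-4g\lambda+\frac{8g^3-2g}{12}\,\dot c .
\]
Using $[d_g,d_{-2g}]=-3g\,d_{-g}$ and $[d_{2g},d_{-g}]=-3g\,d_g$, we
find for $u,u'\in V_\lambda$ that
\begin{align*}
d_g^2\,(d_{-g}^2u+d_{-2g}u')&=2P(P+g^2)\,u-3gP\,u',\\
d_{2g}\,(d_{-g}^2u+d_{-2g}u')&=-3gP\,u+Q\,u'.
\end{align*}
The determinant $2P(P+g^2)Q-9g^2P^2$ is a cubic polynomial in $\lambda$
with leading coefficient $-32g^3\ne0$. So we can choose $x$ in
\eqref{strip} for which it does not vanish. Then
$(u,u')\mapsto d_{-g}^2u+d_{-2g}u'$ embeds $V_\lambda\oplus V_\lambda$
in $V_{\lambda-2g}$. Since $\varphi(x-2g)>t-3\varphi(g)>\varphi(y)$,
inequality \eqref{mono} and the choice of $y$ give
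\[
m(y)\ge m(x-2g)\ge2m(x)\ge2m(y).
\]
This contradicts $m(y)>0$.
\end{proof}

We can now prove the theorem of Lu and Zhao.

\begin{theorem}[{\cite[Theorem 3.9]{LZ}}]\label{main}
Let $G\simeq\Z^n$, $n\ge2$, be a subgroup of $\C$, and let $V$ be a
nontrivial irreducible weight $\Vir[G]$-module whose weight spaces are
finite dimensional. Then there are $\alpha,\beta\in\C$ such that either
$V\simeq V'(\alpha,\beta,G)$, or
\[
V\simeq M\bigl(b,G_0,V'(\alpha,\beta,G_0)\bigr)
\]
for some nonzero $b\in G$ and some subgroup $G_0$ with
$G=\Z b\oplus G_0$.
\end{theorem}

\begin{proof}
If $V$ is uniformly bounded, Theorem \ref{bounded} gives the first
alternative. Otherwise the preceding lemmas apply. By Lemma
\ref{cyclic} we may multiply $\varphi$ by a positive number so that
$\varphi(G)=\Z$. Put $G_0=\{x\in G\mid\varphi(x)=0\}$ and choose
$b\in G$ with $\varphi(b)=1$. Then $G=\Z b\oplus G_0$ and
$G_0\simeq\Z^{n-1}$.

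The supremum $t$ in Lemma \ref{top} is now an integer and is attained.
Hence
\[
W=\bigoplus_{\varphi(x)=t}V_{a+x}
\]
is a nonzero $L_0$-module with $L_+W=0$. It is uniformly bounded,
because \eqref{mono} gives $m(x)\le m((t-1)b)$ whenever $\varphi(x)=t$.

Let $W'$ be a nonzero $L_0$-submodule of $W$. Since $V$ is irreducible,
the Poincar\'e--Birkhoff--Witt theorem gives $V=W'+L_-U(L_-)W'$. The
second summand has no weight in common with $W$, so $W'=W$. Thus $W$ is
irreducible.

The inclusion $W\subset V$ extends to a surjection
$\bar M(b,G_0,W)\to V$, and so $V\simeq M(b,G_0,W)$. As $V$ is
nontrivial, so is $W$. By Theorem \ref{bounded},
$W\simeq V'(\alpha,\beta,G_0)$ for some $\alpha,\beta\in\C$.
\end{proof}

\end{document}
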